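\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[A short proof of an exceptional set estimate]{A short proof of Mattila's exceptional set estimate for intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B\subset\Rn$ be Borel sets of positive $s$- and $t$-dimensional Hausdorff measure, respectively, with $s+t>n+1$. Mattila proved that for all $g\in O(n)$ outside a set of dimension at most $2n-s-t+(n-1)(n-2)/2$, the translations $z$ with $\dim A\cap(g(B)+z)\geq s+t-n$ form a set of positive Lebesgue measure. We give a short proof which constructs no measures on the intersections. Instead we add a Cantor set to them and deduce from the theorems of Plancherel and Fubini that the sums have positive volume. The argument also removes the exceptional set from Mattila's result on Salem sets.
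\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\dim$ is Hausdorff dimension, $\mathcal H^s$ is $s$-dimensional Hausdorff measure and $\mathcal L^n$ is Lebesgue outer measure on $\Rn$, $n\geq2$. Distances in the orthogonal group $O(n)$ are taken in the operator norm. Our aim is a short proof of the following result of Mattila \cite[Theorem 1.1]{M5}.

\begin{thm}\label{main}
Suppose that $s,t>0$, that $s+t>n+1$, and that the Borel sets $A,B\subset\Rn$ satisfy $\mathcal H^s(A)>0$ and $\mathcal H^t(B)>0$. Then
\begin{equation}\label{goal}
\mathcal L^n(\{z\in\Rn:\dim A\cap(g(B)+z)\geq s+t-n\})>0
\end{equation}
for every $g\in O(n)$ outside a Borel set $E$ with
$$\dim E\leq 2n-s-t+(n-1)(n-2)/2.$$
\end{thm}

The proof in \cite{M5} puts a measure on almost every intersection. This takes an energy estimate for mollified measures, obtained from the distributional Fourier transform of a modulated Riesz kernel, and a separate theorem on their almost everywhere weak convergence. A second proof, with a better bound for $\dim E$, is in \cite{M8}. It combines a slicing theorem, proved by localization, rescaling and a lemma from \cite{M6}, with the spherical average estimates of Du and Zhang \cite{DZ}.

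Here the intersections are never sliced out, approximated or given a measure. We use the simple fact that if $K$ is a $b$-dimensional self-similar Cantor set and $F+K$ has positive volume, then $\dim F\geq n-b$. For fixed $g$, the sums $(A\cap(g(B)+z))+K$ are the sections of a single subset of $\R^{2n}$, the image of $A\times B\times K$ under
$$(x,y,v)\mapsto(x-g(y),\,x+v).$$
So by Fubini's theorem it is enough to find an absolutely continuous measure on this image. The image of a product measure is the obvious candidate, and its Fourier transform is a product of three factors. Once $K$ is replaced by a random linear image of itself, the $L^2$ norm of this product is easy to estimate.

Testing sections with an auxiliary random set is a known idea. The closest precedent we know is the percolation argument of Falconer and Jin \cite[Proposition 2.1]{FJ}. The averaging over $O(n)$, Lemma \ref{rot} below, is Mattila's, and we include its proof. Further credits are given in Section \ref{remarks}.

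With a few more lines we also obtain the following.

\begin{thm}\label{salem}
Let $0<s<n$ and $s+t>n$. Suppose that a compact subset of $A\subset\Rn$ carries a probability measure $\mu$ with $|\widehat\mu(\xi)|^2\leq C|\xi|^{-s}$, and that $B\subset\Rn$ is a Borel set with $\mathcal H^t(B)>0$. Then \eqref{goal} holds for every $g\in O(n)$.
\end{thm}

If $A$ is a Salem set, this applies to all positive $s<\dim A$ and $t<\dim B$ with $s+t>n$. Hence the exceptional set in \cite[Theorem 1.2(b)]{M5} can be taken to be empty.

\section{Preliminaries}

We write $\mathcal P(A)$ for the Borel probability measures with compact support contained in $A$, and $B(x,r)$ for closed balls. The constants implicit in $\lesssim$ may depend on the exponents, measures and matrices that have been fixed, but not on points or radii. For $\mu\in\mathcal P(\R^d)$ and $0<a<d$ put
$$\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu x,\qquad I_a(\mu)=\iint|x-y|^{-a}\,d\mu x\,d\mu y.$$
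We quote three textbook facts.

\begin{itemize}
\item[(F1)] (Frostman's lemma, \cite[Theorem 8.8]{M3}.) If $A\subset\R^d$ is a Borel set and $\mathcal H^s(A)>0$, then some $\mu\in\mathcal P(A)$ satisfies $\mu(B(x,r))\lesssim r^s$ for all $x$ and $r$. This growth condition implies $I_a(\mu)<\infty$ for $0<a<s$.
\item[(F2)] (\cite[Theorem 3.10]{M4}.) $I_a(\mu)=c(d,a)\int|\widehat\mu(\xi)|^2|\xi|^{a-d}\,d\xi$, where $0<c(d,a)<\infty$.
\item[(F3)] (Plancherel, \cite[Theorem 3.3]{M4}.) If $\widehat\mu\in L^2(\R^d)$, then $\mu\ll\mathcal L^d$.
\end{itemize}

The first lemma provides the test set. We regard $n\times n$ matrices $h$ as points of $\R^{n^2}$, with Euclidean norm $|h|$ and Lebesgue measure $dh$.

\begin{lm}\label{test}
For $0<\gamma<b<n$ there are a compact set $K\subset\Rn$ and $\kappa\in\mathcal P(K)$ such that
\begin{itemize}
\item[(a)] $\mathcal L^n(F+h(K))=0$ for every matrix $h$ and every $F\subset\Rn$ with $\dim F<n-b$,
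\item[(b)] $\int|\widehat\kappa(h^Tq)|^2e^{-\pi|h|^2}\,dh\lesssim|q|^{-\gamma}$ for $q\in\Rn\setminus\{0\}$.
\end{itemize}
\end{lm}

\begin{proof}
Let $K$ be the product of $n$ copies of the symmetric Cantor set with ratio $\rho=2^{-n/b}<1/2$. Its $k$th stage consists of $\rho^{-kb}$ cubes of side $\rho^k$, at mutual distances $\gtrsim\rho^k$. Let $\kappa$ give these cubes equal mass. Then $\kappa(B(v,r))\lesssim r^b$, so $I_\gamma(\kappa)<\infty$.

For $0<r\leq1$ we can cover $h(K)$ by $\lesssim r^{-b}$ balls of radius $r$, so $\mathcal L^n(B(x,r)+h(K))\lesssim r^{n-b}$. Summing over covers of $F$ gives $\mathcal L^n(F+h(K))\lesssim\mathcal H^{n-b}(F)$, which proves (a).

Next, $q\cdot h(w)$ is the inner product of $h$ with the matrix $qw^T$, whose norm is $|q||w|$. Since $e^{-\pi|h|^2}$ is its own Fourier transform, the integral in (b) equals
\begin{align*}
\iiint e^{-2\pi iq\cdot h(v-v')}e^{-\pi|h|^2}\,dh\,d\kappa v\,d\kappa v'
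&=\iint e^{-\pi|q|^2|v-v'|^2}\,d\kappa v\,d\kappa v'\\
&\lesssim|q|^{-\gamma}I_\gamma(\kappa).\qedhere
\end{align*}
\end{proof}

From now on $m=(n-1)(n-2)/2$, the dimension of $O(n-1)$.

\begin{lm}\label{rot}
Let $\gamma>0$ and $\alpha>\gamma+m$, and let $\theta\in\mathcal P(O(n))$ satisfy $\theta(B(g,r))\lesssim r^\alpha$ for all $g$ and $r$. Then
$$\int|\xi-g(\eta)|^{-\gamma}\,d\theta g\lesssim|(\xi,\eta)|^{-\gamma}\quad\text{for }(\xi,\eta)\in\R^{2n}\setminus\{0\}.$$
\end{lm}

\begin{proof}
By homogeneity let $|(\xi,\eta)|=1$. With $G_r=\{g:|\xi-g(\eta)|\leq r\}$, the integral is $\gamma\int_0^\infty\theta(G_r)r^{-\gamma-1}\,dr$. So it suffices to show that $\theta(G_r)\lesssim r^{\alpha-m}$ for $0<r\leq1/3$.

Suppose that $g_0\in G_r$. Then $1\leq|\xi|+|\eta|\leq2|\eta|+r$, so $|\eta|\geq1/3$. Hence $e=\eta/|\eta|$ satisfies $|g(e)-g_0(e)|\leq6r$ for all $g\in G_r$. Composing $g$ with a planar rotation taking $g(e)$ to $g_0(e)$, we see that $g$ is within distance $6r$ of $\{f\in O(n):f(e)=g_0(e)\}$. This set is isometric to the compact $m$-dimensional manifold $O(n-1)$. Thus $G_r$ is covered by $\lesssim r^{-m}$ balls of radius $7r$, and the claim follows.
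\end{proof}

\section{Proof of Theorem \ref{main}}

Given $\mu,\nu\in\mathcal P(\Rn)$ and $g\in O(n)$, let $\pi_g$ be the image of $\mu\times\nu$ under $(x,y)\mapsto x-g(y)$. For $0<\gamma<n$ define
\begin{equation}\label{J}
J_\gamma(g)=\iint|\widehat\mu(\xi)|^2|\widehat\nu(\eta)|^2|\xi-g(\eta)|^{-\gamma}\,d\xi\,d\eta.
\end{equation}
The main step concerns a single transformation $g$.

\begin{pr}\label{key}
If $J_\gamma(g)<\infty$, then $\pi_g\ll\mathcal L^n$, and the sets $F_z=\spt\mu\cap(g(\spt\nu)+z)$ satisfy $\dim F_z\geq n-\gamma$ for $\pi_g$ almost all $z$.
\end{pr}

\begin{proof}
Fix $b\in(\gamma,n)$ and take $K$ and $\kappa$ from Lemma \ref{test}. For a matrix $h$, let $\sigma_h\in\mathcal P(\R^{2n})$ be the image of $\mu\times\nu\times\kappa$ under
$$T_h(x,y,v)=(x-g(y),\,x+h(v)).$$
Then $\widehat{\sigma_h}(p,q)=\widehat\mu(p+q)\,\widehat\nu(-g^{-1}(p))\,\widehat\kappa(h^Tq)$. The volume preserving substitution $p=g(\eta)$, $q=\xi-g(\eta)$ gives
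$$\|\widehat{\sigma_h}\|_2^2=\iint|\widehat\mu(\xi)|^2|\widehat\nu(\eta)|^2\,|\widehat\kappa(h^T(\xi-g(\eta)))|^2\,d\xi\,d\eta,$$
so by Lemma \ref{test}(b),
$$\int\|\widehat{\sigma_h}\|_2^2\,e^{-\pi|h|^2}\,dh\lesssim J_\gamma(g)<\infty.$$
By (F3) we can therefore fix $h$ with $\sigma_h\ll\mathcal L^{2n}$. The first marginal of $\sigma_h$ is $\pi_g$, so $\pi_g\ll\mathcal L^n$.

The compact set $S=T_h(\spt\mu\times\spt\nu\times K)$ carries $\sigma_h$, and its sections are
$$S_z=\{w:(z,w)\in S\}=F_z+h(K).$$
By Fubini's theorem, $Z=\{z:\mathcal L^n(S_z)=0\}$ is a Borel set and $S\cap(Z\times\Rn)$ is Lebesgue null. Hence
$$\pi_g(Z)=\sigma_h(S\cap(Z\times\Rn))=0.$$
For $z\notin Z$ we have $\dim F_z\geq n-b$ by Lemma \ref{test}(a). As $\pi_g$ does not depend on $b$, we finish by letting $b$ decrease to $\gamma$ along a sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The hypotheses imply $s,t\leq n$, so $\gamma_0=2n-s-t$ lies in $[0,n-1)$. By (F1) choose $\mu\in\mathcal P(A)$ and $\nu\in\mathcal P(B)$ with $\mu(B(x,r))\lesssim r^s$ and $\nu(B(y,r))\lesssim r^t$. Then $\mu\times\nu$ gives mass $\lesssim r^{s+t}$ to balls of radius $r$ in $\R^{2n}$, so $I_{2n-\gamma}(\mu\times\nu)<\infty$ for $\gamma_0<\gamma<n$.

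For such $\gamma$ let $E_\gamma=\{g\in O(n):J_\gamma(g)=\infty\}$. This is a Borel set, since $J_\gamma$ is lower semicontinuous by Fatou's lemma. We claim that
\begin{equation}\label{Egamma}
\dim E_\gamma\leq\gamma+m.
\end{equation}
Otherwise (F1), applied in $\R^{n^2}$, gives $\theta\in\mathcal P(E_\gamma)$ as in Lemma \ref{rot}. That lemma and (F2) in $\R^{2n}$ yield
$$\int J_\gamma\,d\theta\lesssim\iint|\widehat\mu(\xi)|^2|\widehat\nu(\eta)|^2|(\xi,\eta)|^{-\gamma}\,d\xi\,d\eta\lesssim I_{2n-\gamma}(\mu\times\nu)<\infty,$$
although $J_\gamma=\infty$ on the support of $\theta$. This proves \eqref{Egamma}.

Now put $\gamma_j=\gamma_0+1/j$ and
$$E=\bigcap_{k\geq1}\bigcup_{j\geq k}E_{\gamma_j}.$$
By \eqref{Egamma}, $\dim E\leq\gamma_k+m$ for every $k$, so $\dim E\leq\gamma_0+m$, the required bound. If $g\notin E$, Proposition \ref{key} applies with $\gamma=\gamma_j$ for all large $j$. Consequently
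$$\dim A\cap(g(B)+z)\geq n-\gamma_0=s+t-n$$
for $\pi_g$ almost all $z$. Since $\pi_g$ is an absolutely continuous probability measure, these $z$ contain a Borel set of positive Lebesgue measure.
\end{proof}

\section{Intersections and the decay of Fourier transforms}

When $\widehat\mu$ decays pointwise, \eqref{J} can be estimated without averaging over $g$.

\begin{proof}[Proof of Theorem \ref{salem}]
By (F1) choose $\nu\in\mathcal P(B)$ with $\nu(B(y,r))\lesssim r^t$. Let $g\in O(n)$ and $2n-s-t<\gamma<n$. As $t\leq n$, we have $s+\gamma>n$, while $s,\gamma<n$. Therefore $\int|\xi|^{-s}|\xi-g(\eta)|^{-\gamma}\,d\xi$ converges for $\eta\neq0$, and by rotation and scaling it is a constant multiple of $|\eta|^{n-s-\gamma}$. By (F2),
$$J_\gamma(g)\lesssim\int|\widehat\nu(\eta)|^2|\eta|^{n-s-\gamma}\,d\eta\lesssim I_{2n-s-\gamma}(\nu)<\infty,$$
because $0<2n-s-\gamma<t$. Applying Proposition \ref{key} along a sequence of $\gamma$ decreasing to $2n-s-t$, we get \eqref{goal} as before.
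\end{proof}

\section{Concluding remarks}\label{remarks}

Generic lower bounds for the dimension of intersections go back to Kahane \cite{K2} and Mattila \cite{M1}, who used larger groups such as the similarities, and to \cite{M2} for the orthogonal group. The bound for $\dim E$ in Theorem \ref{main} was improved in \cite{M8} to $n(n-1)/2-(s+(n-1)t/n-n)$. We have not reproved that estimate, which rests on \cite{DZ}. Exceptional set estimates for the weaker conclusion $\mathcal L^n(A-g(B))>0$ are in \cite{M7}. Pham, Shen and Tran \cite{PST} have recently improved the almost everywhere results in the plane, without bounds on the dimension of the exceptions.

The integral \eqref{J}, with $\nu$ mollified, already appears in the proof of \cite[Lemma 3.1]{M5}, where it arises as an averaged energy. Our Lemma \ref{rot} merges \cite[Lemma 2.1]{M5} with the last part of that proof. The simplification lies in Proposition \ref{key}, which replaces the energy computation and the construction of intersection measures in \cite[Theorem 3.2]{M5}. Moreover, $E$ is now defined through $J_\gamma$, so one need not check that the set of $g$ violating \eqref{goal} is measurable.

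The tools in Proposition \ref{key} are classical. Detecting dimension with an independent random set goes back at least to Taylor \cite{T}. Falconer and Jin \cite{FJ} applied this to sections of self-similar and percolation sets, by projecting a random subset of the given set. We keep $A$ and $B$ intact and make the test set an extra factor, so that its only effect is to multiply the Fourier transform. Proving absolute continuity by averaging an $L^2$ norm over a family of linear maps is Kaufman's method \cite{Ka}. The Gaussian calculation in Lemma \ref{test}(b) is the standard one for random images of measures, see \cite{K1}.

\end{document}
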